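\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathrm E}}
\def\B{{\mathrm B}}
\def\bb{{\mathrm b}}
\def\ex{{\mathrm{ex}}}

\title[Feng-Rao numbers of arbitrary semigroups]{On the generalized Feng-Rao numbers of arbitrary numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic size of the largest $r$-th Feng-Rao number of a numerical semigroup of genus $g$. It is $(3-2\sqrt2)g$ for $r=2$, an explicit multiple of $g$ for every fixed $r$, and $Kg/(K+1)$ when $r$ grows faster than $g^{(K-1)/K}$ and slower than $g^{K/(K+1)}$. We also give an asymptotic formula for all the Feng-Rao numbers of almost every numerical semigroup, and we prove that computing these numbers exactly is NP-hard, even for Weierstrass semigroups given by their lists of gaps.
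\end{abstract}

\maketitle

\section{Introduction}

The generalized Hamming weights of a one-point algebraic geometry code can be bounded from below using only the Weierstrass semigroup $S$ of the point. This was done for the minimum distance by Feng and Rao \cite{FR}, and for the higher weights by Heijnen and Pellikaan \cite{HP}. The bounds are the generalized Feng-Rao distances $\delta^r(m)$ of $S$. If $S$ has genus $g$, then by \cite{FM}
\[
\delta^r(m)=m+1-2g+\E(S,r)
\]
for all large $m$. Thus the constant $\E(S,r)$, the $r$-th {\em Feng-Rao number}, is the amount by which the order bound exceeds the Goppa bound.

These numbers have so far been computed one family at a time. Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena gave a general search algorithm and a formula for semigroups generated by intervals in \cite{DFGL1}, and they settled the case of two generators in \cite{DFGL2}. The number $\E(S,2)$ is known for inductive, Arf and telescopic semigroups (see \cite{FG}, \cite{FGH} and \cite{FGHL}). Relative Feng-Rao distances are studied in \cite{CGLMS}. For an arbitrary $S=\{\rho_1=0<\rho_2<\cdots\}$ there are lower bounds in \cite{BLV}, and one has $\E(S,r)\le\rho_r\le g+r-1$ by \cite{FM}.

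The purpose of this paper is to answer three questions for numerical semigroups in general: whether $\E(S,r)$ can be computed efficiently, what its value usually is, and how large it can be.

The computation is described as hard in \cite{DFGL1}, but we know of no earlier proof of hardness. We show that deciding whether $\E(S,r)\le k$ is NP-complete, even when $S$ is a Weierstrass semigroup and all its gaps are listed. Under the exponential time hypothesis, no algorithm is essentially faster than exhaustive search (Theorem~\ref{thm:hard}).

In spite of this, a single formula covers almost all semigroups. Put $\varphi=\frac{1+\sqrt5}2$ and $\alpha=\frac{5+\sqrt5}{10}$. For a proportion tending to one of the numerical semigroups of genus $g$, and for all $r$ at once, we have (Theorem~\ref{thm:typical})
\[
\E(S,r)=g+r-\max\{\alpha g-r,0\}-\alpha\varphi^{-2r}g+o(g).
\]

The third question is the Brill-Noether problem for numerical semigroups. In the bounds that use the curve itself, the role of $\E(S,r)$ is played by the least degree of a divisor with $r$ independent sections (see \cite{Mun}). The maximum of this degree over the complex curves of genus $g$ is $g+r-1-\lfloor g/r\rfloor$, by the Brill-Noether theorem \cite{ACGH}. Denote by $\E_{\max}(g,r)$ the maximum of $\E(S,r)$ over the numerical semigroups of genus $g$. Our main result, Theorem~\ref{thm:main}, shows that it behaves quite differently. For fixed $r\ge2$,
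\begin{equation}\label{eq:kappa}
\lim_{g\to\infty}\frac{\E_{\max}(g,r)}g=\kappa_r:=\max_{0\le\theta\le1}\frac{\theta-\theta^r}{1+\theta}.
\end{equation}
Here $\kappa_2=3-2\sqrt2=0.1715\ldots$, $\kappa_3=\frac14$, and $\kappa_r$ increases to $\frac12$. The corresponding constants for curves are $\frac12$, $\frac23$ and $1$. When $r$ grows with $g$, the limit takes the values $\frac12,\frac23,\frac34,\ldots$ in turn. Precisely, for every positive integer $K$,
\[
\frac{\E_{\max}(g,r)}g\to\frac K{K+1}\qquad\text{if}\quad \frac r{g^{(K-1)/K}}\to\infty\quad\text{and}\quad\frac r{g^{K/(K+1)}}\to0.
\]

The paper is organized in four further sections. Section 2 recalls the definitions and shows that computing $\E(S,r)$ amounts to finding a sumset $A+B$ inside the set of gaps, with $\sharp A=r$ and $B$ as large as possible. This is a reformulation of the reduction to amenable sets in \cite{DFGL1}. Section 3 deals with complexity, and Section 4 with typical semigroups.

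Section 5 contains the main result, and we outline its proof here. For fixed $r$, we average the indicator function of the gaps over many shifts which hardly change the numbers of divisors. The classical proof that the conductor is at most $2g$ survives this averaging, and it produces the constant $\kappa_r$. Random semigroups show that this constant is optimal. For growing $r$, either $\rho_r$ is small, or the small elements of $S$ have slowly growing sumsets, from which a good configuration can be built. The matching examples come from finite fields.

\section{Definitions and basic results}

In this section we fix the notation and translate the problem into one about sumsets. The book \cite{RG} contains the background on numerical semigroups.

\subsection{Basic notation}

A {\em numerical semigroup} is a submonoid $S=\{\rho_1=0<\rho_2<\cdots\}$ of $\N$ whose set of {\em gaps} $G=\N\setminus S$ is finite. Its {\em genus} is $g=\sharp G$, which we always assume positive. Its {\em multiplicity} is $\rho_2$ and its {\em conductor} is $c=\max G+1$. Recall that $c\le2g$.

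Intervals consist of integers, unless they serve as the range of a real variable. For $X,Y\subseteq\Z$ we write $X\pm Y=\{x\pm y\mid x\in X,\ y\in Y\}$. The set of sums of $j$ elements of $X$ is $jX$, with $0X=\{0\}$. We put $x^+=\max\{x,0\}$ and $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$.

If $T$ is a submonoid of $\N$ missing at least $g$ nonnegative integers, we denote by $T^{(g)}$ the complement in $\N$ of the $g$ smallest ones. It is the union of $T$ and a half-line, and so it is a numerical semigroup of genus $g$ containing $T$.

\subsection{Feng-Rao numbers}

For $x\in\N$, let $\mathrm D(x)=S\cap(x-S)$ be the set of {\em divisors} of $x$, and let $\nu(x)=\sharp\mathrm D(x)$. Note that $\nu$ vanishes on the gaps. For a set $M$ we put $\mathrm D(M)=\bigcup_{x\in M}\mathrm D(x)$.

\begin{defn}
The $r$-th {\em Feng-Rao distance} of $S$ at $m\in S$ is
\[
\delta^r(m)=\min\{\sharp\mathrm D(M)\mid M\subseteq S\cap[m,\infty),\ \sharp M=r\}.
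\]
The $r$-th {\em Feng-Rao number} is $\E(S,r)=\delta^r(m)-(m+1-2g)$, for any $m\ge2c-1$.
\end{defn}

The {\em excess} of a finite set $A\subset\N$ containing $0$ is
\[
\ex(A)=\sharp\big((S-A)\setminus S\big).
\]
The next lemma is essentially in \cite{FM}. It shows in particular that $\E(S,r)$ does not depend on $m$.

\begin{lemma}\label{lem:excess}
The number $\E(S,r)$ is the least excess of a set $A\subset\N$ with $0\in A$ and $\sharp A=r$. Moreover, $\ex(A)\ge\max A$ for every such $A$, and $\E(S,r)\le\rho_r$.
\end{lemma}
\begin{proof}
Let $m\ge2c-1$. The set $\mathrm D(m+A)$ consists of the $x\in S$ with $m-x\in S-A$. Every gap $x$ also satisfies the last condition, because $m-x\ge c$. Hence
\[
\sharp\mathrm D(m+A)=\sharp\{y\in S-A\mid y\le m\}-g=m+1-2g+\ex(A).
\]
Every set $M$ in the definition of $\delta^r(m)$ has the form $m'+A$ with $m'\ge m$ and $\min A=0$. The first assertion follows.

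For $a\in\N$, counting the elements below a large bound gives
\[
\sharp\big((S-a)\setminus S\big)-\sharp\big(S\setminus(S-a)\big)=a.
\]
Thus $\sharp((S-a)\setminus S)\ge a$, with equality if $a\in S$. Taking $a=\max A$ proves the second assertion. For the third one, take $A=\rho_r-\{\rho_1,\ldots,\rho_r\}$ and observe that $S-A\subseteq S-\rho_r$.
\end{proof}

\subsection{Sumsets made of gaps}

For a finite nonempty set $A\subset\N$, define
\[
\B(A)=\{y\in\N\mid y+A\subseteq G\},\qquad \bb(S,r)=\max_{\sharp A=r}\sharp\B(A).
\]
Since $\B(A)+\min A\subseteq\B(A-\min A)$, the maximum is attained at a set containing $0$. Clearly $\bb(S,r)$ does not increase when $r$ is increased or when $S$ is enlarged.

\begin{proposition}\label{prop:sumset}
$\E(S,r)=g+r-1-\bb(S,r)$.
\end{proposition}
\begin{proof}
Let $0\in A$ and $\sharp A=r$, and put $\overline A=(A-S)\cap\N\supseteq A$. The negative elements of $S-A$ are the opposites of the nonzero elements of $\overline A$. The gaps outside $S-A$ are the elements of $\B(A)$. Therefore
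\[
\ex(A)=\sharp\overline A-1+g-\sharp\B(A)\ge r-1+g-\bb(S,r).
\]
Now suppose that $\sharp\B(A)=\bb(S,r)$, and let $A'$ consist of the $r$ smallest elements of $\overline A$. Then $0\in A'$ and $\overline{A'}=A'$. Also $\B(A)\subseteq\B(A')$, since $y+a-s\in S$ and $s\in S$ imply $y+a\in S$. So equality holds for $A'$, and we conclude by Lemma~\ref{lem:excess}.
\end{proof}

\begin{example}
The gaps of $S=\langle4,5,6\rangle$ are $1,2,3,7$. The difference $1$ occurs twice among them, and no other positive difference occurs more than once. Thus $\bb(S,2)=2$ and $\E(S,2)=3$, in agreement with the formula of \cite{DFGL1}.
\end{example}

\section{The cost of a general algorithm}

If $r>g$, then $\bb(S,r)=0$. Otherwise $\bb(S,r)$ is attained at some $A\subseteq[0,2g)$, so exhaustive search computes $\E(S,r)$ in time $g^{O(r)}$. We show in this section that little more can be expected, by encoding the cliques of a graph in a semigroup.

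\subsection{Graphs and differences}

Let $H$ be a simple graph with vertices $1,\ldots,v$. Give the vertex $i$ the label
\[
s_i=i+4v^2i^2+16v^4i^3.
\]
A sum of three labels determines the first three power sums of the indices, and hence the indices up to order. The same is then true for sums of two labels. Thus a pair $(i,j)$ with $i\ne j$ is determined by $s_i-s_j$. Let $\Delta$ be the set of the numbers $|s_i-s_j|$, where $\{i,j\}$ runs over the edges of $H$. Labels of this kind were used to study cliques of circulant graphs in \cite{CGV}, and the next lemma follows that idea.

\begin{lemma}\label{lem:clique}
Let $r\ge2$. Suppose that $A$ is a set of $r$ integers all of whose positive differences lie in $\Delta$. Then $H$ has a clique with $r$ vertices.
\end{lemma}
\begin{proof}
Let $A=\{a_0,\ldots,a_{r-1}\}$. For $k\ge1$ write $a_k-a_0=s_{i_k}-s_{j_k}$, with $i_k\ne j_k$. Given distinct $k,l\ge1$, write $a_k-a_l=s_i-s_j$. Then the multisets $\{i_k,j_l,j\}$ and $\{j_k,i_l,i\}$ coincide. If we had $i_k\ne i_l$ and $j_k\neq j_l$, then $i_k=i=j_l$, and $i$ would occur at least twice in the first multiset and only once in the second.

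So any two of the distinct pairs $(i_k,j_k)$ agree in exactly one coordinate. This forces all of them to agree in the same coordinate. Replacing $A$ by $-A$ if necessary, we may assume that $j_1=\cdots=j_{r-1}$. Then $A$ is a translate of the set of labels of $j_1,i_1,\ldots,i_{r-1}$. As differences of labels determine the vertices, these form a clique.
\end{proof}

\subsection{The reduction}

The {\em weight} of a numerical semigroup is the number of pairs $(s,y)\in S\times G$ with $0<s<y$. Eisenbud and Harris \cite{EH} proved that if $c\le2\rho_2$ and the weight is at most $g-2$, then $S$ is the Weierstrass semigroup of a point on a smooth complex projective curve.

\begin{theorem}\label{thm:hard}
Given the list of gaps of a numerical semigroup $S$ and two integers $r$ and $k$, it is NP-complete to decide whether $\E(S,r)\le k$. Under the exponential time hypothesis, this problem cannot be solved in time $f(r)g^{o(r)}$ for any computable function $f$. Both hardness statements remain true if $S$ is known to be a Weierstrass semigroup.
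\end{theorem}
\begin{proof}
The case $r>g$ is trivial, and otherwise a set $A\subseteq[0,2g)$ is a certificate. So the problem is in NP.

Deciding whether $H$ has a clique with $r$ vertices is NP-hard, and under the exponential time hypothesis it cannot be done in time $f(r)v^{o(r)}$ (see \cite{CHKX}). We may assume that $r\ge2$ and $\sharp\Delta\ge\binom r2$. Put $w=s_v$, and let $d_1,\ldots,d_t$ be a list in which each element of $\Delta$ appears $w$ times. Define
\[
k=r-2+w+2(r-1)t-w\binom r2,\qquad \sigma=2k+1,\qquad N=(t+1)\sigma,
\]
and note that $d_j<w\le k$. Let
\[
S=\{0\}\cup X_1\cup\cdots\cup X_t\cup[N^2+N,\infty),\qquad X_j=N^2+j\sigma+\{0,d_j\}.
\]
The sum of two nonzero elements exceeds $2N^2$, so $S$ is a numerical semigroup with $c\le2\rho_2$. Its genus is $g=N^2+N-1-2t\ge N^2+2$, and its weight is at most $2tN\le N^2$. Hence $S$ is a Weierstrass semigroup. Since $g$ is bounded by a polynomial in $v$, it only remains to prove that $\E(S,r)\le k$ if and only if $H$ has a clique with $r$ vertices.

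By Lemma~\ref{lem:excess}, it suffices to consider sets $A\subseteq[0,k]$ with $0\in A$ and $\sharp A=r$. Then $S-A$ is the disjoint union of $-A$, the sets $X_j-A$, and $[N^2+N-\max A,\infty)$. The cardinality of $X_j-A$ is $2r$ minus the number of pairs in $A$ with difference $d_j$. So, if $\lambda(A)$ denotes the number of pairs in $A$ with difference in $\Delta$,
\[
\ex(A)=r-1+\max A+2(r-1)t-w\lambda(A).
\]
The labels of a clique with $r$ vertices, translated so as to start at $0$, give $\lambda(A)=\binom r2$ and $\max A\le w-1$. Hence $\ex(A)\le k$. If there is no such clique, then $\lambda(A)\le\binom r2-1$ for every $A$ by Lemma~\ref{lem:clique}, and so $\ex(A)\ge k+1$.
\end{proof}

\section{Typical numerical semigroups}

For any $R\subseteq[n,2n)$, the set $[1,n)\cup R$ is the set of gaps of a numerical semigroup. We first estimate $\bb(S,r)$ when $R$ is random. This estimate will also be used in Section 5.

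\subsection{Regular sets}\label{subsec:regular}

Fix real numbers $0<\theta<1$ and $0<\varepsilon<1$, and a positive integer $r_0$ with $\theta^{r_0}\le\varepsilon$. Let $n\ge r_0$.

\begin{defn}
A set $R\subseteq[n,2n)$ is {\em regular} if
\[
\big|\,\sharp\{y\mid y+A\subseteq R\}-\theta^{\sharp A}(n-\max A)\big|\le\varepsilon n
\]
for every $A\subseteq[0,n)$ with $0\in A$ and $\sharp A\le r_0$.
\end{defn}

\begin{lemma}\label{lem:random}
Let $R$ contain each element of $[n,2n)$ independently with probability $\theta$. The probability that $R$ is not regular is at most $2n^{r_0}\exp(-2\varepsilon^2n/r_0^2)$.
\end{lemma}
\begin{proof}
For a given $A$, the number of $y$ with $y+A\subseteq R$ has mean $\theta^{\sharp A}(n-\max A)$. It changes by at most $r_0$ when one of the $n$ independent choices is changed. By the bounded differences inequality \cite{McD}, it deviates from its mean by more than $\varepsilon n$ with probability at most $2\exp(-2\varepsilon^2n/r_0^2)$. There are at most $n^{r_0}$ sets $A$.
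\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that $[1,n)\subseteq G$, that $R=G\cap[n,2n)$ is regular, and that at most $\varepsilon n/r_0$ gaps lie in $[2n,\infty)$. Then, for every $r\ge1$,
\[
\big|\bb(S,r)-(n-r)^+-\theta^rn\big|\le3\varepsilon n+r_0.
\]
\end{lemma}
\begin{proof}
For $A=[0,r)$, the set $\B(A)$ contains $[1,n-r]$. If $r>r_0$ this gives the lower bound, since $\theta^r\le\varepsilon$. If $r\le r_0$, then $\B(A)$ contains in addition the $y$ with $y+A\subseteq R$, and there are at least $\theta^rn-r_0-\varepsilon n$ of them.

For the upper bound, let $A$ be any set with $r$ elements and put $r'=\min\{r,r_0\}$. Write the set of the $r'$ largest elements of $A$ as $a+A'$, with $\min A'=0$. Then $a\ge r-r'$ and $\B(A)+a\subseteq\B(A')\cap[a,\infty)$. At most $(n-r)^++r_0$ elements of this last set are less than $n$. For each of its other elements $y$, either $y+A'\subseteq R$, or $y+A'$ contains a gap in $[2n,\infty)$. The first case occurs at most $(\theta^{r'}+\varepsilon)n\le(\theta^r+2\varepsilon)n$ times, and the second at most $\varepsilon n$ times.
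\end{proof}

\subsection{A formula for almost all semigroups}

Recall that $\varphi=\frac{1+\sqrt5}2$ and $\alpha=\frac{5+\sqrt5}{10}$. A property holds for {\em almost all} numerical semigroups if the proportion of those of genus $g$ having it tends to one as $g\to\infty$. We need two known facts.
\begin{enumerate}[(i)]
\item The number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\varphi^g$ (Zhai \cite{Zhai}).
\item For each $\eta>0$, almost all numerical semigroups satisfy $|\rho_2-\alpha g|<\eta g$ and $\max G<(2+\eta)\rho_2$ (Kaplan and Ye \cite{KY}).
\end{enumerate}
Further information on the shape of a typical semigroup can be found in \cite{BKS}.

\begin{theorem}\label{thm:typical}
Let $\varepsilon>0$. Almost all numerical semigroups $S$ satisfy
\[
\Big|\E(S,r)-\big(g+r-(\alpha g-r)^+-\alpha\varphi^{-2r}g\big)\Big|\le\varepsilon g\qquad\text{for all }r\ge1.
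\]
\end{theorem}
\begin{proof}
It suffices to obtain the bound $6\varepsilon g$ for $\varepsilon<1/5$. Take $\theta=\varphi^{-2}$, choose $r_0$ as in Subsection~\ref{subsec:regular}, and put $\eta=\varepsilon^2/r_0^2$. We may restrict ourselves to the semigroups satisfying the inequalities in (ii). Let $S$ be one of them, let $n$ be its multiplicity and let $R=G\cap[n,2n)$. Then $g/2\le n\le g$, and fewer than $\eta n\le\varepsilon n/r_0$ gaps lie in $[2n,\infty)$.

We count the semigroups for which $R$ is not regular. Since $1-\theta=\varphi^{-1}$ and $n-1+\sharp R\le g$, the probability of $R$ in the model of Lemma~\ref{lem:random} is $\varphi^{-n-\sharp R}\ge\varphi^{-g-1}$. So, for each $n$, at most $2n^{r_0}\exp(-2\eta n)\varphi^{g+1}$ irregular sets $R$ can occur. Each of them comes from at most $2^{\eta n}$ of our semigroups, because the remaining gaps lie strictly between $2n$ and $(2+\eta)n$. Summing over $n$ gives $o(\varphi^g)$ semigroups, which is negligible by (i).

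Thus Lemma~\ref{lem:regular} applies to almost all $S$, and it yields
\[
\big|\bb(S,r)-(\alpha g-r)^+-\alpha\varphi^{-2r}g\big|\le3\varepsilon g+r_0+2\eta g
\]
for all $r$. The result follows from Proposition~\ref{prop:sumset}.
\end{proof}

\section{The largest Feng-Rao numbers}

By Proposition~\ref{prop:sumset}, finding $\E_{\max}(g,r)$ is the same as finding
\[
\bb_{\min}(g,r)=\min\{\bb(S,r)\mid S\text{ has genus }g\}.
\]
In the first two subsections we find large sumsets among the gaps of an arbitrary semigroup. In the third one we construct semigroups without larger ones.

\subsection{Almost periods of the number of divisors}

The following lemma provides many shifts which move the gaps, on average, to integers with few divisors. Its proof is Bogolyubov's Fourier argument for convolutions (see \cite[Chapter 4]{TV}).

\begin{lemma}\label{lem:periods}
Let $k$ and $L\le g$ be positive integers. There is a set $P\subseteq[0,L)$ with $\sharp P\ge L/k^{k^2}$ such that
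\[
\sum_{y\in G}\nu(y+a+a')\le\frac{300g^2}k\qquad\text{for all }a,a'\in P.
\]
\end{lemma}
\begin{proof}
Let $N=8g$ and $X=S\cap[0,4g)$. For $z\in\Z/N\Z$, let $F(z)$ be the number of pairs $(x,x')\in X^2$ with $x+x'\equiv z$. Then $F(z)=\nu(z)$ for $0\le z<4g$. Put $\widehat X(\xi)=\sum_{x\in X}\mathbf e(-x\xi/N)$ for $\xi\in\Z/N\Z$. By Parseval's identity, $\sum_\xi|\widehat X(\xi)|^2\le N^2$. Thus the set $\Lambda$ of those $\xi$ with $|\widehat X(\xi)|>N/k$ has at most $k^2$ elements.

Split $\mathbb R/\Z$ into $k$ equal arcs, and classify each $a\in[0,L)$ according to the arcs containing the points $a\xi/N$, for $\xi\in\Lambda$. Some class $P_0$ has at least $L/k^{k^2}$ elements. Let $P=P_0-\min P_0$, and let $t=a+a'$ with $a,a'\in P$. For $\xi\in\Lambda$, the number $t\xi/N$ is within $2/k$ of an integer, and so
\[
|\widehat X(\xi)|\,|\mathbf e(t\xi/N)-1|\le4\pi N/k.
\]
The same inequality holds for $\xi\notin\Lambda$, by the definition of $\Lambda$. Using Parseval's identity again,
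\[
\sum_z|F(z+t)-F(z)|^2=\frac1N\sum_\xi|\widehat X(\xi)|^4\,|\mathbf e(t\xi/N)-1|^2\le\frac{16\pi^2N^3}{k^2}.
\]
If $y$ is a gap, then $F(y)=0$, and $F(y+t)=\nu(y+t)$ because $y+t<4g$. By the Cauchy-Schwarz inequality, $\sum_{y\in G}\nu(y+t)\le4\pi\sqrt{gN^3}/k\le300g^2/k$.
\end{proof}

The constant $\kappa_r$ of (\ref{eq:kappa}) enters through an elementary inequality.

\begin{lemma}\label{lem:pair}
Let $r\ge2$ and $f(\theta)=\theta-\theta^r-\kappa_r\theta$. For real numbers $0\le\theta,\theta'\le1$,
\[
f(\theta)+f(\theta')\le r\sqrt{(1-\theta)(1-\theta')}.
\]
\end{lemma}
\begin{proof}
We may assume that $\theta\ge\theta'$. The definition of $\kappa_r$ gives $f(\theta')\le\kappa_r$. On the other hand, as $\kappa_r\le1$,
\[
f(\theta)=\theta(1-\theta^{r-1})+\kappa_r(1-\theta)-\kappa_r\le r(1-\theta)-\kappa_r.
\]
Add both inequalities and use that $1-\theta\le1-\theta'$.
\end{proof}

If $y$ is a gap, then $x$ and $y-x$ cannot both belong to $S$. This is why $c\le2g$. We now apply the same reflection to an average of translates of $S$.

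\begin{proposition}\label{prop:fixed}
For each $r\ge2$ there is a constant $C_r$ such that every numerical semigroup of genus $g\ge2$ satisfies
\[
\E(S,r)\le\kappa_rg+\frac{C_r\,g}{(\log g)^{1/8}}.
\]
\end{proposition}
\begin{proof}
We may assume that $g$ is large. Apply Lemma~\ref{lem:periods} with $k=\lfloor(\log g)^{3/8}\rfloor$ and $L=\lfloor\sqrt g\rfloor$. As $k^{k^2}=g^{o(1)}$, we have $\sharp P\ge g^{1/3}$. For $x\in\N$, let
\[
\theta(x)=\frac{\sharp\{a\in P\mid x+a\in G\}}{\sharp P}.
\]
Since $P\subseteq[0,L)$, we have $g-L\le\sum_x\theta(x)\le g$.

Choose $a_1,\ldots,a_r$ independently and uniformly in $P$, and let $A=\{a_1,\ldots,a_r\}$. The mean of $\sharp\B(A)$ is $\sum_x\theta(x)^r$. We always have $\sharp\B(A)\le g$, and we have $\sharp\B(A)\le\bb(S,r)$ unless two of the $a_i$ coincide. This happens with probability at most $r^2/\sharp P$. Hence $\bb(S,r)\ge\sum_x\theta(x)^r-r^2g^{2/3}$. With $f$ as in Lemma~\ref{lem:pair}, we get
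\begin{equation}\label{eq:first}
g-\bb(S,r)\le\kappa_rg+\sum_xf(\theta(x))+L+r^2g^{2/3}.
\end{equation}

It remains to bound the sum. Let $\bar\nu(y)$ be the average of $\nu(y+a+a')$ over all $a,a'\in P$. By Lemma~\ref{lem:periods}, $\sum_{y\in G}\bar\nu(y)\le300g^2/k$. Hence one of the $\lceil gk^{-1/3}\rceil$ largest gaps, say $y$, satisfies $\bar\nu(y)\le300gk^{-2/3}$. If $x+a$ and $y-x+a'$ both lie in $S$, then $x+a$ is a divisor of $y+a+a'$. Averaging over $a$ and $a'$, we obtain
\[
\sum_{x=0}^y\big(1-\theta(x)\big)\big(1-\theta(y-x)\big)\le\bar\nu(y).
\]
Now pair $x$ with $y-x$. Lemma~\ref{lem:pair}, the Cauchy-Schwarz inequality and $y+1\le2g$ give
\[
2\sum_{x=0}^yf(\theta(x))\le r\sqrt{(y+1)\bar\nu(y)}\le25rgk^{-1/3}.
\]
Moreover $\sum_{x>y}f(\theta(x))\le\sum_{x>y}\theta(x)$. This is at most the number of gaps greater than $y$, which is less than $gk^{-1/3}$. So the sum in (\ref{eq:first}) is at most $14rgk^{-1/3}$, and Proposition~\ref{prop:sumset} finishes the proof.
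\end{proof}

\subsection{Sums of small elements}

For growing $r$ we use a different configuration. It relies on a standard device of additive combinatorics: if $KX$ is small, then some step of the chain $X,2X,\ldots,KX$ has small growth.

\begin{proposition}\label{prop:growing}
For every numerical semigroup $S$ and all positive integers $r$ and $K$,
\[
\bb(S,r)\ge\frac g{K+1}-10\sqrt{g\,r^{1+1/K}}.
\]
\end{proposition}
\begin{proof}
Put $t=g/(K+1)$, $Q=\sqrt{g\,r^{1+1/K}}$ and $L=\lceil Q\rceil$. We may assume that $Q<g/20$, for otherwise there is nothing to prove. Then $Q>20r^{1+1/K}$, and so $2r\le L\le g$.

If $\rho_r\le Kt$, then Lemma~\ref{lem:excess} and Proposition~\ref{prop:sumset} give $\bb(S,r)\ge g-\rho_r\ge t$. So assume that $\rho_r>Kt$, and let $X=\{s\in S\mid s\le t\}$. Then $\sharp(KX)<r$. As $\sharp(0X)=1$, there is some $j$ with $0\le j<K$ such that
\[
\sharp\big((j+1)X\big)\le r^{1/K}\,\sharp(jX).
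\]
The set $jX$ lies in $[0,g)$, which is covered by at most $2g/L$ intervals of $L$ consecutive integers. One of them meets $jX$ in a set $Y$ with $\sharp Y\ge L\,\sharp(jX)/(2g)$. Thus $1\le\sharp Y<r$ and
\[
\sharp(X+Y)\le\frac{2g\,r^{1/K}}L\,\sharp Y.
\]

We build $A$ from the sets $Y_u=u+\max Y-Y\subseteq[0,2L)$, where $0\le u<L$. Every integer lies in at most $\sharp Y$ of them. Hence, given a set $U$ with fewer than $r$ elements, some $Y_u$ has at most $r\,\sharp Y/L\le\sharp Y/2$ elements in $U$. Choosing the $Y_u$ one at a time, we find at most $\lceil2r/\sharp Y\rceil\le3r/\sharp Y$ of them whose union contains a set $A$ with $r$ elements. Each $X-Y_u$ is a translate of $X+Y$, and therefore
\[
\sharp(X-A)\le\frac{3r}{\sharp Y}\,\sharp(X+Y)\le\frac{6g\,r^{1+1/K}}L\le6Q.
\]
If $0\le y\le t-2L$ and $y\notin X-A$, then the elements of $y+A$ are at most $t$ and are not in $X$. So they are gaps. Consequently $\sharp\B(A)\ge t-2L-6Q\ge t-10Q$.
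\end{proof}

\subsection{Extremal semigroups}

For fixed $r$, regular sets already give what we need.

\begin{proposition}\label{prop:ex-fixed}
For each $r\ge2$, $\limsup_{g\to\infty}\bb_{\min}(g,r)/g\le1-\kappa_r$.
\end{proposition}
\begin{proof}
Let $\theta$ be a point where the maximum in (\ref{eq:kappa}) is attained, so that $0<\theta<1$. Take $0<\varepsilon<\theta$ and choose $r_0$ as in Subsection~\ref{subsec:regular}. Put $n=\lceil(g+1)/(1+\theta-\varepsilon)\rceil$. For large $g$, Lemma~\ref{lem:random} provides a regular set $R\subseteq[n,2n)$. The semigroup $T$ with set of gaps $[1,n)\cup R$ has genus at least $n-1+(\theta-\varepsilon)n\ge g$. By Lemma~\ref{lem:regular},
\[
\bb(T^{(g)},r)\le\bb(T,r)\le(1+\theta^r+3\varepsilon)n+r_0.
\]
Letting $g\to\infty$ and then $\varepsilon\to0$, we see that the upper limit is at most $(1+\theta^r)/(1+\theta)=1-\kappa_r$.
\end{proof}

For growing $r$ we need few generators, very well distributed modulo the multiplicity. We obtain them from discrete logarithms of linear polynomials, as in the sum graphs of Chung \cite{Chung}. The tool is Weil's bound in the following form (see \cite{Katz}). Let $p$ be a prime, let $h\in\F_p[z]$ be squarefree of degree $d$, and let $\chi$ be a nontrivial character of the group of units of $\F_p[z]/(h)$, extended by zero. Then
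\begin{equation}\label{eq:weil}
\Big|\sum_{t\in\F_p}\chi(z+t)\Big|\le(d-1)\sqrt p.
\end{equation}

\begin{lemma}\label{lem:weil}
Let $K\ge2$, and let $M$ and $p$ be primes such that $p$ has multiplicative order $K+1$ modulo $M$. Put $n=M(p^K-1)$. There is a set $X\subseteq\Z/n\Z$ with at most $p$ elements such that, for all $U,V\subseteq\Z/n\Z$,
\[
(U+V)\cap X=\emptyset\quad\Longrightarrow\quad\sharp U\cdot\sharp V\le4K^2n^2/p.
\]
\end{lemma}
\begin{proof}
Let $h$ be the product of two irreducible polynomials of degrees $K$ and $K+1$. The group of units of $\F_p[z]/(h)$ is the product of two cyclic groups, of orders $p^K-1$ and $p^{K+1}-1$. The prime $M$ divides the second order and not the first, so there is a surjective homomorphism $\psi$ from this group onto $\Z/n\Z$. Every $z+t$ is a unit, since $K\ge2$. Let $X=\{\psi(z+t)\mid t\in\F_p\}$, and put
\[
W(\xi)=\sum_{t\in\F_p}\mathbf e\big(-\xi\psi(z+t)/n\big).
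\]
Then $W(0)=p$, while $|W(\xi)|\le2K\sqrt p$ for all nonzero $\xi\in\Z/n\Z$, by (\ref{eq:weil}).

Write $\widehat U(\xi)=\sum_{u\in U}\mathbf e(\xi u/n)$, and similarly for $V$. If $U+V$ does not meet $X$, then $\sum_\xi\widehat U(\xi)\widehat V(\xi)W(\xi)=0$. Isolating the term $\xi=0$, and using the Cauchy-Schwarz inequality and Parseval's identity, we get
\[
p\,\sharp U\,\sharp V\le2K\sqrt p\,\sum_\xi|\widehat U(\xi)||\widehat V(\xi)|\le2K\sqrt p\;n\sqrt{\sharp U\,\sharp V}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ex-growing}
Let $K$ be a positive integer, and let $r=r(g)$ satisfy $r/g^{(K-1)/K}\to\infty$. Then $\limsup_{g\to\infty}\bb_{\min}(g,r)/g\le1/(K+1)$.
\end{proposition}
\begin{proof}
For $K=1$ this follows from Proposition~\ref{prop:ex-fixed}, because $\bb_{\min}(g,r)$ does not increase with $r$ and $\kappa_r\to1/2$.

Let $K\ge2$. Fix a prime $M\equiv1\pmod{K+1}$ and a residue class of order $K+1$ modulo $M$. Let $p$ be the least prime in this class such that $n=M(p^K-1)$ satisfies
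\[
(K+1)n-(p+2)^K\ge g.
\]
By the prime number theorem for arithmetic progressions, the ratio of consecutive primes in the class tends to one. Hence, as $g\to\infty$,
\[
g\sim\big((K+1)M-1\big)p^K\qquad\text{and}\qquad n\sim\frac g{K+1-1/M}.
\]

Take $X$ as in Lemma~\ref{lem:weil}, and let $T$ be the monoid generated by $n$ and the representatives of $X$ in $[n,2n)$. An element of $T$ less than $(K+1)n$ is a sum of at most $K$ generators, so there are at most $(p+2)^K$ such elements. Therefore $S=T^{(g)}$ is defined, and all its gaps are less than $(K+1)n$. Note that every integer in $[n,\infty)$ whose class lies in $X$ belongs to $S$.

Let $A\subset\N$ have $r$ elements, and suppose that $B=\B(A)\cap[n,\infty)$ is not empty. Both $A$ and $B$ are contained in $[0,(K+1)n)$. So their images $U$ and $V$ in $\Z/n\Z$ satisfy $r\le(K+1)\sharp U$ and $\sharp B\le(K+1)\sharp V$. As $A+B$ consists of gaps in $[n,\infty)$, the set $U+V$ does not meet $X$. By Lemma~\ref{lem:weil},
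\[
\sharp B\le\frac{4K^2(K+1)^2n^2}{p\,r}=O\Big(\frac{g^{2-1/K}}r\Big)=o(g).
\]
Thus $\bb(S,r)\le n+o(g)$, and the upper limit is at most $1/(K+1-1/M)$. Finally, $M$ can be taken arbitrarily large.
\end{proof}

We can now put the two halves together.

\begin{theorem}\label{thm:main}
Let $\E_{\max}(g,r)$ be the largest $r$-th Feng-Rao number of a numerical semigroup of genus $g$, and let $g\to\infty$.
\begin{enumerate}[(a)]
\item If $r\ge2$ is fixed, then
\[
\frac{\E_{\max}(g,r)}g\to\max_{0\le\theta\le1}\frac{\theta-\theta^r}{1+\theta}.
\]
\item If $K$ is a positive integer, $r/g^{(K-1)/K}\to\infty$ and $r/g^{K/(K+1)}\to0$, then
\[
\frac{\E_{\max}(g,r)}g\to\frac K{K+1}.
\]
\item If $r\ge g^{1-o(1)}$, then $\E_{\max}(g,r)=g+r-o(g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sumset}, $\E_{\max}(g,r)=g+r-1-\bb_{\min}(g,r)$. Part (a) follows from Propositions~\ref{prop:fixed} and \ref{prop:ex-fixed}. In (b) we have $r^{1+1/K}=o(g)$, so Propositions~\ref{prop:growing} and \ref{prop:ex-growing} give $\bb_{\min}(g,r)\sim g/(K+1)$. In (c), Proposition~\ref{prop:ex-growing} applies for every $K$, and thus $\bb_{\min}(g,r)=o(g)$.
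\end{proof}

\begin{remark}
The upper bounds hold in particular for the Weierstrass semigroup of any rational point on any curve. As an illustration, consider curves over $\F_q$ which attain the Drinfeld-Vl\u{a}du\c{t} bound, that is, which have $(\sqrt q-1+o(1))g$ rational points. A rational function of degree $d$ takes each of the $q+1$ rational values at most $d$ times, so their gonality is at least $\big(\frac{\sqrt q-1}{q+1}+o(1)\big)g$. For $q=4,9,16$ this coefficient equals $\frac15,\frac15,\frac3{17}$, and all three exceed $3-2\sqrt2$. For these curves of large genus and $m\ge2c-1$, the second order bound is therefore weaker than the gonality bound of \cite{Mun}, whichever point is chosen.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:typical}, $\E(S,2)/g$ is close to $\alpha\varphi^{-3}=0.1708\ldots$ for almost all semigroups, while the extremal value is $0.1715\ldots$. Two questions are left open. Theorem~\ref{thm:main} does not describe the transitions, where $r$ has the exact order of $g^{K/(K+1)}$. Also, we do not know whether its limits are attained by Weierstrass semigroups.
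\end{remark}

\end{document}
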